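\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\title{Uncountable dichromatic number from Condorcet's paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P.~Erdős and A.~Hajnal showed that $C_4$ occurs in every uncountably chromatic graph. Digraphs behave differently: answering a question of D.~T.~Soukup, A.~Joó constructed, for each infinite cardinal $\kappa$ and $n<\omega$, a digraph on $2^\kappa$ vertices whose dichromatic number exceeds $\kappa$ and whose directed cycles all have length at least $n$. We give a simpler proof, with no transfinite recursion. The vertices are $n$-tuples of ordinals, and an edge has to increase all coordinates but at most one. The same proof makes the size and the dichromatic number equal to any prescribed infinite cardinal, which answers a question of Joó in ZFC.
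\end{abstract}

\section{Introduction}
\subsection{Background}

Short cycles cannot be excluded from a graph of uncountable chromatic number: by a theorem of Erdős and Hajnal \cite{EH}, such a graph contains all finite bipartite graphs. The directed counterpart of the chromatic number is due to V.~Neumann-Lara \cite{NL}. The \emph{dichromatic number} $\chi(D)$ of a digraph $D$ is the least number of colours in a vertex colouring under which no directed cycle is monochromatic. Finite digraphs without short directed cycles can have arbitrarily large dichromatic number, see \cite{BFJKM} for a probabilistic proof and \cite{Sev} for a construction. D.~T.~Soukup used forcing to obtain such digraphs with size and dichromatic number $\aleph_1$ (Theorem~3.5 of \cite{Sou}), and asked for uncountably dichromatic examples in ZFC. These were found by A.~Joó (Theorem~2.1 of \cite{Joo}):

\begin{thm}[A.~Joó]\label{joo}
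Let $\kappa$ be an infinite cardinal and $n<\omega$. Then some digraph $D$ of size $2^\kappa$ satisfies $\chi(D)\geq\kappa^+$ and has no directed cycle shorter than $n$.
\end{thm}

Joó's vertices are the functions from $\kappa$ to $n$, and the edges are decided at the first difference. He excludes short cycles using the self-similarity of this digraph, and defeats a given colouring by a transfinite recursion that eliminates the colours one by one. This argument, used again in \cite{Joo2}, is the only earlier proof we know. Joó also asked whether the size and the dichromatic number can both be equal to any given infinite cardinal (Question~3.1 of \cite{Joo}). He observed that this follows from the generalized continuum hypothesis, and proved a further consistency result in \cite{Joo2}.

We use a different digraph, whose vertices are finite tuples. Short cycles are then excluded by counting, and the transfinite recursion is replaced by $n$ rounds of the pigeonhole principle. With no extra work, this also answers Joó's question positively.

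Both ingredients are classical. Our edge relation is the voting rule in which all but at most one of $n$ voters must agree. The count in Lemma~\ref{short} is well known in social choice theory (see \cite{FG,Gre}), and the cycle we find is the one from Condorcet's paradox. Applying the pigeonhole principle one coordinate at a time is the standard way to bound the chromatic number of Specker graphs from below (see \cite{ER,EH}). A.~Sadhukhan \cite{Sad} used a related two-dimensional argument to obtain an uncountably dichromatic tournament on $\mathbb{R}^2$. Our contribution is to combine the voting rule with this method.

\subsection{Notation}

An ordinal is the set of its predecessors, so $n=\{0,\dots,n-1\}$. We write ${}^m\lambda$ for the set of sequences $s=(s(0),\dots,s(m-1))$ with entries in $\lambda$, and $s^\frown\alpha$ for the result of appending $\alpha$ to $s$. A digraph is given by its set of edges, which are ordered pairs $uv$ of distinct vertices. Its size is the number of its vertices. A directed cycle of length $\ell\geq2$ consists of edges $v_0v_1,\dots,v_{\ell-1}v_0$ on $\ell$ distinct vertices.

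\section{Main result}

Theorem~\ref{joo} is obtained from the following by taking $\lambda=2^\kappa\geq\kappa^+$.

\begin{thm}\label{main}
Let $\lambda$ be an infinite cardinal and $n<\omega$. Then some digraph $D$ of size $\lambda$ satisfies $\chi(D)=\lambda$ and has no directed cycle shorter than $n$.
\end{thm}

\begin{proof}
We may assume $n\geq2$. On the vertex set $V:={}^n\lambda$, define
\[
uv\in D\quad\Longleftrightarrow\quad u(i)<v(i)\ \text{ for all but at most one } i<n.
\]
There are no loops since $n\geq2$, and $\chi(D)\leq|V|=\lambda$. It remains to prove the two lemmas below.

\begin{lem}\label{short}
Every directed cycle of $D$ has at least $n$ edges.
\end{lem}
\begin{proof}
A coordinate cannot increase all the way around a cycle, so each of the $n$ coordinates fails to increase along some edge of it. Along any one edge, at most one coordinate fails.
\end{proof}

\begin{lem}\label{mono}
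If $V$ is coloured with $\kappa<\lambda$ colours, then some directed cycle of $D$ is monochromatic.
\end{lem}
\begin{proof}
Let $\mu:=\max(\kappa^+,\omega)\leq\lambda$. Since $\mu$ is regular and larger than $\kappa$, every colouring of $\mu$ with $\kappa$ colours has an unbounded colour class. Reading subscripts mod $n$, we show by induction on $m\leq n$ that for every $c\colon{}^m\mu\to\kappa$ there are $v_0,\dots,v_{n-1}\in{}^m\mu$ of the same colour such that
\begin{equation}\label{star}
v_k(i)<v_{k+1}(i)\quad\text{whenever } k<n,\ i<m \text{ and } i\neq k. \tag{$*$}
\end{equation}

For $m=0$, let every $v_k$ be the empty sequence. Now let $m<n$ and $c\colon{}^{m+1}\mu\to\kappa$. For $s\in{}^m\mu$, let $c'(s)$ be a colour that $c$ gives to $s^\frown\alpha$ for unboundedly many $\alpha<\mu$. The induction hypothesis provides $v_0,\dots,v_{n-1}$ satisfying \eqref{star} with a common $c'$-colour $\gamma$. By unboundedness we can choose, from left to right,
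\[
\alpha_{m+1}<\alpha_{m+2}<\dots<\alpha_{m+n}<\mu
\quad\text{with}\quad c({v_k}^\frown\alpha_k)=\gamma\ \text{ for each } k.
\]
Then $\alpha_k<\alpha_{k+1}$ for every $k<n$ other than $m$, so the sequences ${v_k}^\frown\alpha_k$ complete the induction step.

Apply the case $m=n$ to the given colouring restricted to ${}^n\mu\subseteq V$. By \eqref{star}, each $v_kv_{k+1}$ is an edge of $D$, and the $v_k$ are distinct because $v_1(0)<\dots<v_{n-1}(0)<v_0(0)$. They form a monochromatic directed cycle (see Figure~\ref{fig}).
\end{proof}

\begin{figure}[H]
\centering
\begin{tikzpicture}
\node (a) at (0,1.8) {$v_0\colon(3,2,1,0)$};
\node (b) at (5,1.8) {$v_1\colon(0,3,2,1)$};
\node (c) at (5,0) {$v_2\colon(1,0,3,2)$};
\node (d) at (0,0) {$v_3\colon(2,1,0,3)$};
\draw[thick,->] (a) -- node[above] {\small $i=0$} (b);
\draw[thick,->] (b) -- node[right] {\small $i=1$} (c);
\draw[thick,->] (c) -- node[below] {\small $i=2$} (d);
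\draw[thick,->] (d) -- node[left] {\small $i=3$} (a);
\end{tikzpicture}
\caption{The cycle found for $n=4$, with each entry replaced by its rank among the four entries in the same coordinate. An edge is labelled by the only coordinate that drops along it.}\label{fig}
\end{figure}

This proves Theorem~\ref{main}.
\end{proof}

\section{Open questions}

The constant tuples form a set of size $\lambda$ that spans no directed cycle in our digraph. Hence the construction does not settle Question~3.2 of \cite{Joo}, which we state with the restriction on cycle lengths made explicit.

\begin{ques}[A.~Joó]\label{q1}
Let $n<\omega$, and let $\lambda$ be an uncountable cardinal that is not weakly compact. Is there a digraph on $\lambda$ with no directed cycle shorter than $n$ in which every set of $\lambda$ vertices spans a directed cycle?
\end{ques}

One may also try to obtain the optimal size in the results of \cite{Joo2}.

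\begin{ques}\label{q2}
Does ZFC prove that for each $f\colon\omega\to\omega$ there is a digraph of size and dichromatic number $\aleph_1$ in which, for all $k<\omega$, every subdigraph of dichromatic number $k+2$ has at least $f(k)$ vertices?
\end{ques}

For $\lambda=\aleph_1$, a positive answer to Question~\ref{q1} is consistent by Theorem~3.5 of \cite{Sou}. By \cite{Joo2}, the digraphs of Question~\ref{q2} exist under the continuum hypothesis, and their existence is also consistent with an arbitrarily large continuum.

\begin{thebibliography}{99}

\bibitem{BFJKM} D.~Bokal, G.~Fijavž, M.~Juvan, P.~M.~Kayll and B.~Mohar, \emph{The circular chromatic number of a digraph}, J. Graph Theory \textbf{46} (2004), 227--240.

\bibitem{EH} P.~Erdős and A.~Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

\bibitem{ER} P.~Erdős and R.~Rado, \emph{A construction of graphs without triangles having pre-assigned order and chromatic number}, J. London Math. Soc. \textbf{35} (1960), 445--448.

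\bibitem{FG} J.~A.~Ferejohn and D.~M.~Grether, \emph{On a class of rational social decision procedures}, J. Econom. Theory \textbf{8} (1974), 471--482.

\bibitem{Gre} J.~Greenberg, \emph{Consistent majority rules over compact sets of alternatives}, Econometrica \textbf{47} (1979), 627--636.

\bibitem{Joo} A.~Joó, \emph{Uncountable dichromatic number without short directed cycles} (2019), arXiv:1905.00782.

\bibitem{Joo2} A.~Joó, \emph{On the growth rate of dichromatic numbers of finite subdigraphs} (2019), arXiv:1908.07264.

\bibitem{NL} V.~Neumann-Lara, \emph{The dichromatic number of a digraph}, J. Combin. Theory Ser. B \textbf{33} (1982), 265--270.

\bibitem{Sad} A.~Sadhukhan, \emph{A simple construction of tournaments with finite and uncountable dichromatic number} (2024), arXiv:2401.00829.

\bibitem{Sev} M.~Severino, \emph{A short construction of highly chromatic digraphs without short cycles}, Contrib. Discrete Math. \textbf{9} (2014), no.~2, 91--94.

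\bibitem{Sou} D.~T.~Soukup, \emph{Orientations of graphs with uncountable chromatic number}, J. Graph Theory \textbf{88} (2018), 606--630.

\end{thebibliography}
\end{document}
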